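# The exact range of the functional limit theorem for the profile of $b$-ary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close to the boundary of its range the functional limit theorem for the profile of a weighted $b$-ary tree remains valid, for weights in $\mathbb Z^d$ with $d\ge2$. Almost sure uniform convergence holds exactly when the distance to the boundary, measured in standard deviations, is of larger order than $\log\log n$ for $d\ge3$ and than $\log\log\log n$ for $d=2$. In the critical window we compute the worst relative error. The proof uses killed martingales of the embedded branching Markov process.

## 1. Introduction

The profile of a rooted tree records how many leaves lie on each level. If the edges carry weights in $\mathbb Z^d$, the level of a leaf is the sum of the weights on its path to the root. A basic example is the joint count of left and right steps in a binary search tree.

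For trees of logarithmic height, almost sure results on the profile come from martingales. Chauvin, Drmota and Jabbour-Hattab (2001) and Chauvin et al. (2005) treated binary search trees; the analogous results for branching random walks are due to Uchiyama (1982) and Biggins (1992). Schopp (2010) extended the method to the weighted $b$-ary trees of Broutin and Devroye (2006). She proved that the number $U_l(n)$ of leaves on level $l$ after $n$ steps satisfies
$$U_l(n)\sim A_l(n)\,W_\infty(\theta_{l,n}),\tag{1.1}$$
where $A_l(n)$ is deterministic and $W_\infty$ is a martingale limit. The convergence is almost sure and uniform while $l/\log n$ stays in a compact subset of a certain open range. Thus a boundary layer of width proportional to $\log n$ is excluded.

For scalar weights, Grübel and Kabluchko (2017) and Kabluchko, Marynych and Sulzbach (2017) refined such results to complete asymptotic expansions, again on compact sets. The approach to the boundary has been studied in dimension one. Madaule (2016) and Chen and Pain (2026) describe the martingale limit near the critical parameter, and Flath (2025) counts the particles at sublinear distance from the tip of branching Brownian motion.

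In higher dimensions there are exceptional directions, in which particles advance further than usual; see Mallein (2015) and Stasiński, Berestycki and Mallein (2021). The closest work to ours is Graham, Mytnik and Ryzhik (2026). For branching Brownian motion they extend an integral test of Hu (2015) to $\mathbb R^d$ and deduce that the limit of the derivative martingale is nowhere locally bounded. By their test, the largest excursions beyond the linear front have, to first order, the size
$$L(t):=\begin{cases}\log\log t,& d=2,\\[2pt] \frac{d-2}{2}\log t,& d\ge3.\end{cases}\tag{1.2}$$

Our purpose is to find the exact range of (1.1) for $d\ge2$. Let $t_n=\log n/(b-1)$, and let $\Delta_n(l)$ be the distance of $l$ from the boundary, in standard deviations [see (3.1)]. Our main theorem, Theorem 6.3, concerns the ratio of the two sides of (1.1) on the levels with $\Delta_n(l)\ge aL(t_n)$. Almost surely, the largest ratio tends to $1$ and the smallest has lower limit $e^{-2/a^2}$. For $d\ge 3$ the smallest ratio converges. Consequently, for nondecreasing $f$, (1.1) holds uniformly on $\{\Delta_n\ge f(t_n)\}$ if and only if $f/L\to\infty$ (Corollary 6.4). As in Schopp's theorem, $\theta_{l,n}$ is kept in a compact set on which the weights have exponential moments, but this set may now cross the boundary. We do not treat $d=1$.

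The constant has a simple explanation. An excursion of size $L$ at time $s$ dominates the martingale limit at distance $\delta$ from the critical surface if $s<2L/\delta^2$. Its offspring is displaced by $\delta s$, which can be as large as $2L/\delta$. The profile at time $t$ sees this offspring only through a Gaussian factor, which can be as small as $\exp(-2L^2/\delta^2t)$.

The idea that an excursion leaves a localized peak in a martingale limit is taken from Graham, Mytnik and Ryzhik (2026), although we use none of their results. Comparing a count of particles restricted by a barrier with its conditional expectation follows Glenz, Kistler and Schmidt (2018) and Flath (2025). Lemma 4.2 is a variant of the self-normalized inequalities of de la Peña (1999) and Bercu and Touati (2008).

We proceed as follows. First, Section 2 describes the model, and Section 3 recalls its martingales. Second, Section 4 gives estimates for killed martingales which are uniform in the direction. Next, Section 5 applies them to the martingale limit, and Section 6 contains the main theorem and its proof. Finally, Section 7 gives examples.

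## 2. The framework

Let $b\ge2$ and $d\ge2$. At time $0$ the tree consists of one leaf at position $0$. After an exponential time of mean one, a leaf $u$ at position $D_u$ splits into $b$ leaves at positions $D_{uj}=D_u+Z_j^{(u)}\in\mathbb Z^d$. The lifetimes and the vectors $(Z^{(u)}_1,\dots,Z^{(u)}_b)$ are independent, and the vectors are identically distributed. Their components may be dependent, and each is distributed as $Z$. Equal marginals can always be achieved by ordering the children at random.

Let $\partial T_t$ be the set of leaves at time $t$, let $(\mathcal F_t)$ be the natural filtration, and let $\tau_n$ be the time of the $n$th split. The profiles are
$$\rho_t(l):=|\{u\in\partial T_t:D_u=l\}|,\qquad U_l(n):=\rho_{\tau_n}(l).$$

Put $\psi(\theta):=bEe^{\theta\cdot Z}-1$; our $\theta$ is Schopp's $-\theta$. Let $\Omega$ be the interior of $\{\psi<\infty\}$. We assume that $\Omega\ne\emptyset$ and that the support of $Z$ generates the group $\mathbb Z^d$. For weights spanning $\mathbb R^d$ the second assumption only fixes the coordinates. It is needed in (1.1) as well, to exclude periodicities.

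The Hessian $\Sigma_\theta$ of $\psi$ is positive definite. We write
$$\|v\|_\theta^2:=v\cdot\Sigma_\theta v,\qquad \|x\|_*^2:=x\cdot\Sigma_\theta^{-1}x,\qquad \nu_t(\theta):=\sqrt{(2\pi t)^d\det\Sigma_\theta},$$
and
$$g(\theta):=\psi(\theta)-\theta\cdot\nabla\psi(\theta),\qquad \delta(\theta):=g(\theta)/\|\theta\|_\theta,$$
with $\delta(0)=\infty$. Let $\Lambda:=\{\theta\in\Omega:g(\theta)>0\}$ and $\mathcal S:=\{\theta\in\Omega:g(\theta)=0\}$. Since $\nabla g=-\Sigma_\theta\theta$ and $0\notin\mathcal S$, the *critical surface* $\mathcal S$ is a smooth hypersurface, transversal to the rays from the origin. Finally, put
$$V^\theta(r,x):=r\psi(\theta)-\theta\cdot x,\qquad V_u^\theta(r):=V^\theta(r,D_u).$$

### General notation

Fix $\eta\in(0,1/(30d))$, a compact set $\mathcal S_0\subset\mathcal S$, and a compact neighborhood $K_0\subset\Omega\setminus\{0\}$ of $\mathcal S_0$. Let $q:=1+\eta$, and choose $p\in(1,q)$ with $pK_0\subset\Omega$. Define
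$$\mathcal C:=\{(1-\kappa)\zeta:\ \zeta\in\mathcal S_0,\ 0<\kappa\le\kappa_0\}\subset\Lambda\cap\operatorname{int}K_0 .$$
Here $\kappa_0<1-p/q$ is small, and will be decreased finitely many times. For $\theta\in\mathcal C$, the letters $\zeta$ and $\kappa$ refer to this representation. By Taylor's formula,
$$\begin{aligned}\delta&=\kappa\|\zeta\|_\zeta(1+O(\kappa)),\\ \beta&:=\psi(\theta)-(1-\kappa)\psi(\zeta)=\tfrac12\delta^2(1+O(\kappa)),\\ \alpha&:=\psi(\zeta)-\zeta\cdot\nabla\psi(\theta)\asymp\kappa .\end{aligned}\tag{2.1}$$
Moreover,
$$V^\theta(r,x)=(1-\kappa)V^\zeta(r,x)+\beta r.\tag{2.2}$$
Positive constants $c,C$ may depend on these fixed data and may change from line to line. The total mass of a measure $\mu$ is denoted by $|\mu|$.

## 3. Continuous and discrete time martingales

The martingales of the model are
$$W^{(t)}(\theta):=\sum_{u\in\partial T_t}e^{-V_u^\theta(t)},\qquad W_n(\theta):=\frac{\sum_lU_l(n)e^{\theta\cdot l}}{E\sum_lU_l(n)e^{\theta\cdot l}}.$$
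Let $t_n:=\log n/(b-1)$. Whenever $t_n\nabla\psi(\theta)=l$ has a solution in $\Omega$, it is unique, and we call it $\theta_{l,n}$. With $\theta=\theta_{l,n}$, set
$$A_l(n):=\frac{n^{\psi(\theta)/(b-1)}e^{-\theta\cdot l}}{\nu_{t_n}(\theta)}\,\frac{\Gamma(1/(b-1))}{\Gamma((\psi(\theta)+1)/(b-1))},\qquad \Delta_n(l):=\sqrt{t_n}\,\delta(\theta).\tag{3.1}$$
To first order, $\Delta_n(l)$ is the distance from $l$ to $t_n\nabla\psi(\mathcal S)$ in the norm $\|\cdot\|_*/\sqrt{t_n}$.

We use the following results of Biggins [(1992), Theorem 6] and Schopp [(2010), Section 5 and Corollary 6.8].

**Proposition 3.1.** *Almost surely:*

1. *$W^{(t)}\to W$ and $W_n\to W_\infty$ locally uniformly on $\Lambda$. The limits are continuous and have mean one.*
2. *$(b-1)ne^{-(b-1)\tau_n}\to Y\in(0,\infty)$, and on $\Lambda$,*
$$W=\Big(\frac Y{b-1}\Big)^{\psi/(b-1)}\frac{\Gamma(1/(b-1))}{\Gamma((\psi+1)/(b-1))}\,W_\infty .$$
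3. *$U_l(n)/A_l(n)-W_\infty(\theta_{l,n})\to0$, uniformly for $\theta_{l,n}$ in any compact subset of $\Lambda$.*

Almost surely, $W$ has no zero in $\Lambda$. Indeed, a zero of $W$ is a zero of the limits of all $b$ subtrees of the root. So the probability $w$ of a zero in a given closed ball satisfies $w\le w^b$. For small balls $w<1$ by continuity, and hence $w=0$.

We can therefore define
$$R_n(l):=\frac{U_l(n)}{A_l(n)W_\infty(\theta_{l,n})},\qquad \mathcal R(t,l,\theta):=\frac{\nu_t(\theta)e^{-V^\theta(t,l)}\rho_t(l)}{W(\theta)}.$$
By part (2), $\tau_n=t_n+O(1)$ and
$$R_n(l)=(1+o(1))\,\mathcal R(\tau_n,l,\theta_{l,n}),\tag{3.2}$$
uniformly for $\theta_{l,n}\in K\cap\Lambda$, where $K\subset\Omega$ is any compact set. By part (3), locally uniformly on $\Lambda$,
$$\log\rho_r(\lfloor r\nabla\psi(\theta)\rfloor)=rg(\theta)+O(\log r).\tag{3.3}$$

Under $P^\theta$, let $X$ be the compound Poisson process with jump measure $be^{\theta\cdot x}P(Z=x)$. We write $P^\theta_{r,x}$ when it starts from $x$ at time $r$. The standard many-to-one formula states that
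$$E\sum_{u\in\partial T_r}e^{-V_u^\theta(r)}F(\text{path of }u)=E^\theta F(X_s,\,s\le r).\tag{3.4}$$
It also holds for lines of descent stopped at a first passage time.

**Lemma 3.2.** *Let $\theta,\zeta\in K_0$ and $z\ge0$. Put $S_r:=z+V^\zeta(r,X_r)$, $\alpha:=E^\theta(S_1-S_0)$ and $H:=\inf\{r:S_r<0\}$. Uniformly in these parameters:*

1. *$E^\theta\int_0^He^{-\lambda S_r}dr\le C_\lambda$ for each $\lambda>0$, and $P^\theta(H<\infty,\,S_H<-w)\le Ce^{-cw}$.*
2. *$P^\theta(H>r)\le C(1+z)\big((1+r)^{-1/2}+\alpha^+\big)$.*
3. *$\nu_r(\theta)P^\theta(X_r=x)=\exp(-\|x-r\nabla\psi(\theta)\|_*^2/2r)+o(1)$ as $r\to\infty$, uniformly in $x$. In particular, $P^\theta(X_r=x)\le C(1+r)^{-d/2}$.*

**Proof.** (1) Let $w$ be large, and start in $[0,w]$. By the Berry–Esseen theorem, the centered increment over time $w^2$ is below $-2w$ with probability at least $c$, and above $2w$ with probability at least $c$. If $\alpha\le1/w$, the first event forces $H\le w^2$. If $\alpha>1/w$, the second event leads above $3w$. From there the walk avoids $[0,w]$ forever with probability at least $c$, because $e^{-c'S/w}$ is a supermartingale for a small constant $c'$.

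Hence the expected time spent in $[0,w]$ before $H$ is at most $Cw^2$, which gives the first bound. Jumps below $-w$ occur at rate at most $Ce^{-c(S_r+w)}$, so the second bound follows from the first.

(2) Put $\gamma:=C_1((1+r)^{-1/2}+\alpha^+)$. We may assume that $r\ge1$ and that $\gamma$ is small. If $C_1$ is large, then
$$\log E^\theta e^{-\gamma(S_1-S_0)}\ge-\gamma\alpha+c\gamma^2\ge1/r.$$
So $e^{-\gamma S_s-s/r}$ is a submartingale. Stopping it at $H\wedge r$ and using (1), we get
$$1-\gamma z\le e^{-1}P^\theta(H>r)+P^\theta(H\le r)+C\gamma ,$$
which is the claim.

(3) This is the local limit theorem. Fourier inversion gives it uniformly, since $\operatorname{Re}\psi(\theta+iw)-\psi(\theta)\le-c|w|^2$ on $[-\pi,\pi]^d$. ∎

## 4. Killed martingales

Fix $\zeta\in K_0$ and a level $y\ge1$. We call $z:=y+V^\zeta(r,x)$ the *height* of $(r,x)$, and we kill a line of descent when its height becomes negative. The symbol $\sum^*$ denotes a sum over the surviving leaves. If we start from one leaf of height $z_0\ge0$, then (3.4) with parameter $\zeta$ and Lemma 3.2(1) give
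$$E\int_0^\infty{\sum}^*e^{-pz_u(r)}\,dr\le Ce^{-z_0}.\tag{4.1}$$

Now let $\theta=(1-\kappa)\zeta\in\mathcal C$. Let $\chi(z)$ be the $P^\theta$-probability of never being killed from height $z$. By (2.2), $e^{-\kappa V^\zeta(r,X_r)+\beta r}$ is a $P^\theta$-martingale. Together with Lemma 3.2(2), this yields
$$1-e^{-\kappa z}\le\chi(z)\le C\kappa(1+z).\tag{4.2}$$

We use martingales of the form
$$M_r={\sum}^*h(r,D_u),\qquad h(r,x)=e^{-V^\theta(r,x)}G(r,x).$$
Here $G$ is either $\chi(z)$, or a multiple of the $P^\theta_{r,x}$-probability of surviving and being at a given site at a given time. We set $h=0$ at negative heights. The martingale property follows from (3.4). If $G\le C\kappa(1+z)^{d+1}$, then (2.2) and $\kappa_0<1-p/q$ give
$$h(r,x)\le C\kappa e^{y-\beta s}e^{-pz/q}\qquad\text{for } r\ge s.\tag{4.3}$$

The filtration is generated by the marked point process of splits. So $M$ is the compensated sum of its jumps, and a split of $u$ at time $r$ causes the jump $\sum_jh(r,D_{uj})-h(r,D_u)$. In particular, (4.1) shows that, starting from height $z_0$,
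$$h\le Je^{-pz/2}\quad\Longrightarrow\quad\operatorname{Var}M_r\le CJ^2e^{-z_0}.\tag{4.4}$$

From now on $m$ is a large integer and $L=L(m)$. Unless stated otherwise, $y=(1+\eta)L$. Define
$$\Theta_t(\zeta):=\int_0^t\sum_{u\in\partial T_r}e^{-pV_u^\zeta(r)}dr+\sum_{u\text{ splits at }r\le t}\Big(e^{-pV_u^\zeta(r)}+\sum_{j=1}^be^{-pV_{uj}^\zeta(r)}\Big).$$
Let $\mathcal G_m$ be the event that, for all $\zeta\in\mathcal S_0$,
$$\Theta_m(\zeta)\le e^{py}\qquad\text{and}\qquad V_u^\zeta(r)\ge1-y\quad\text{for all }r\le m,\ u\in\partial T_r .$$

**Lemma 4.1.** *Almost surely, $\mathcal G_m$ holds for all large $m$.*

**Proof.** Consider the closed dyadic cubes of side $2^{-j}$ which meet $\mathcal S_0$, and let $Q_j$ be the set of their vertices. For $j\ge j_0$ these cubes lie in $K_0$. We have $|Q_j|\le C2^{j(d-1)}$, and $|g|\le C2^{-j}$ on $Q_j$. A point $\theta$ of such a cube is a convex combination of its vertices $\theta_k$. Therefore
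$$V^\theta(r,x)\ge\min_kV^{\theta_k}(r,x)-C_2\qquad\text{for }r\le4^j\text{ and all }x.\tag{4.5}$$

Let $i$ be a large integer, define $t$ by $L(t)=i$, and put $y':=(1+\eta/2)i$. Set $r_{j_0}:=0$, $r_j:=4^{j-1}$ for $j>j_0$, and $I_j:=[r_j,4^j]$. We consider $j_0\le j\le\lceil\log_4t\rceil$, and note that $\sum_j2^{j(d-2)}\le Ce^{i}$.

Let $B_j$ be the event that $V_u^\theta(r)<-y'$ for some $\theta\in Q_j$, $r\in I_j$ and $u\in\partial T_r$. For $\theta\in Q_j$, let $\widetilde W_j(\theta)$ be the sum of $e^{-V_u^\theta(r_j)}$ over the leaves whose paths satisfy $V^\theta\ge-y'-C_2$ on $[0,r_j]$. The cubes are nested. Hence (4.5) shows that all leaves are counted if no earlier $B_{j'}$ occurs. By (3.4) and Lemma 3.2(2),
$$E\widetilde W_j(\theta)\le Cy'2^{-j}.$$

Condition on $\mathcal F_{r_j}$. By the maximal inequality, a descendant of a counted leaf goes below $-y'$ with probability at most $e^{-y'}\widetilde W_j(\theta)$. By (4.1), the descendants which have stayed above $-y'$ contribute at most $Ce^{(p-1)y'}\widetilde W_j(\theta)$ to the expected increment of $\Theta(\theta)$ over $I_j$.

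Now sum over $\theta$ and $j$, and apply Markov's inequality. Outside an event of probability $Cy'e^{i-y'}$, no $B_j$ occurs and the sum of all these increments is at most $e^{py'}$. These probabilities are summable in $i$. By (4.5), for all large $i$ and all $\zeta\in\mathcal S_0$, we thus have $\Theta_t(\zeta)\le Ce^{py'}$ and $V^\zeta\ge-y'-C_2$ up to time $t$. This implies $\mathcal G_m$ whenever $i-1<L(m)\le i$ and $i$ is large. ∎

**Lemma 4.2.** *Let $M$ be as above, and suppose that $h\le Je^{-pz/q}$ on $[s,t]\subset[0,m]$. Then*
$$P\Big(\mathcal G_m,\ \sup_{s\le r\le t}|M_r-M_s|>CJe^{\eta L}\Big)\le2\exp(-(\log m)^q).$$

**Proof.** Let $[M]_r$ be the sum of the $q$th powers of the absolute jumps in $(s,r]$, and let $\langle M\rangle_r$ be its compensator. On $\mathcal G_m$,
$$[M]_t+\langle M\rangle_t\le CJ^qe^{-py}\Theta_m(\zeta)\le CJ^q.$$

We have $e^{x-|x|^q}\le1+x+|x|^q$ for all real $x$. For $-1/2\le x\le1$ this follows from $\log(1+x)\ge x-x^2$. For $x\ge1$ the left side is at most $1$. For $x\le-1/2$ the left side is below $3/4$, and the right side is at least $3/4$.

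Put $F(x):=\lambda x-|\lambda x|^q$. The exponential of the sum of $F$ over the jumps, minus the compensator of the sum of $e^F-1$, is a nonnegative local martingale. By the inequality just proved, it dominates
$$\exp\big(\lambda(M_r-M_s)-|\lambda|^q([M]_r+\langle M\rangle_r)\big).$$
Take $\lambda=\pm(\log m)/J$ and apply the maximal inequality. On $\mathcal G_m$, and outside the stated probability, the supremum is at most $CJ(\log m)^{q-1}\le CJe^{\eta L}$. ∎

By the Borel–Cantelli lemma, we may apply Lemma 4.2 to polynomially many martingales at once. Let $N:=2d+6$. By *the net* we mean the points $(1-\kappa)\zeta$, where $\zeta$ runs through an $m^{-N}$-net of $\mathcal S_0$ of polynomial size and $\kappa\in\{j\kappa_0m^{-N}:1\le j\le m^N\}$. When passing to the net we round $\kappa$ upwards.

There are finitely many $\theta_i\in\Omega$ with $e^{\theta\cdot x+c|x|}\le\sum_ie^{\theta_i\cdot x}$ for all $\theta\in K_0$ and all $x$. The martingales $W^{(r)}(\theta_i)$ are almost surely bounded. Hence, for large $m$,
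$$\sup_{r\le m}\ \sup_{\theta\in K_0}\sum_{u\in\partial T_r:\,|D_u|>m^2}(1+|D_u|)e^{-V_u^\theta(r)}\le e^{-m}.\tag{4.6}$$
For all other leaves, passing to the net changes $V_u^\theta$, $V_u^\zeta$ and $\kappa V_u^\zeta$ by $O(m^{2-N})$.

## 5. Asymptotic behavior of the limit martingale

For $\theta\in\mathcal C$, put $\phi(v):=(1-e^{-\kappa v})^+$ and $\xi_u:=D_u-s\nabla\psi(\theta)$. The main object of this section is the random measure
$$\mu_{\theta,s}(B):=\sum_{u\in\partial T_s}e^{-V_u^\theta(s)}\phi(V_u^\zeta(s))\,\mathbf 1\{\xi_u\in B\}.$$
We also need the following sum, in which we allow $\kappa=0$:
$$\Pi_r(\theta):=\sum_{u\in\partial T_r}e^{-V_u^\theta(r)}\min\{1/\kappa,\ 1+|V_u^\zeta(r)|\}.$$

Errors will be measured by $\omega(v):=\kappa y(1+|v|)e^{-\kappa v}$. For $z=v+y\ge1$ we have
$$e^{-\kappa v}\le\omega(v)\ \text{ if }\kappa v\ge1,\qquad \kappa(1+z)\le C\omega(v)\ \text{ if }\kappa v<1.\tag{5.1}$$
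By (2.2),
$$\sum_{u\in\partial T_s}e^{-V_u^\theta(s)}\omega(V_u^\zeta(s))=\kappa ye^{-\beta s}\Pi_s(\zeta).\tag{5.2}$$

**Lemma 5.1.** *Almost surely, for all large $m$:*

1. *$W^{(r)}(\theta)\le\Pi_r(\theta)\le e^{(1+3\eta)L}\le m^d$ for all $r\le m$ and $\theta\in\mathcal C\cup\mathcal S_0$.*
2. *For all $\theta\in\mathcal C$ with $\kappa\ge m^{-1/2}$ and all integers $0\le s\le m$,*
$$\big|W(\theta)-|\mu_{\theta,s}|\big|\le\kappa e^{(1+4\eta)L-\beta s}+C/m .$$

**Proof.** Take $\theta$ in the net and $G=\chi$. By (4.2), (4.3) and Lemmas 4.1 and 4.2, for large $m$ and all integers $s\le m$,
$$\sup_{s\le r\le m}|M_r-M_s|\le C\kappa e^{(1+2\eta)L-\beta s}.\tag{5.3}$$

(1) On $\mathcal G_m$ no line is killed up to time $m$, and all heights are at least $1$. By (4.2), $\min\{1/\kappa,1+|V^\zeta|\}\le Cy\chi(z)/\kappa$. Since $M_0=\chi(y)\le C\kappa y$, taking $s=0$ gives $\Pi_r(\theta)\le CLe^{(1+2\eta)L}$.

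Passing to the net changes a summand with $|D_u|\le m^2$ by at most a factor $2$. This includes the case $\kappa<m^{-3}$, in which the minimum equals $1+|V^\zeta_u|$ at both points. With (4.6), the claim follows for all $\theta$.

(2) By (4.2) and (5.1), $|\chi(z)-\phi(v)|\le C\omega(v)$. Hence (5.2), (5.3) and part (1) give
$$\big||\mu_{\theta,m}|-|\mu_{\theta,s}|\big|\le C\kappa Le^{(1+3\eta)L-\beta s}+1/m\tag{5.4}$$
on the net. Passing to the net changes these masses by $O(m^{d+2-N})$, so (5.4) holds on all of $\mathcal C$.

Apply (5.4) also to the pairs $(2^{i+1}m,2^im)$, $i\ge0$, in place of $(m,s)$. We have $L(2^{i+1}m)\le L+C(i+1)$ and $\beta m\ge c$. Therefore these errors add up to at most $C\kappa Le^{(1+3\eta)L-\beta m}+C/m$. Finally, $|\mu_{\theta,r}|\to W(\theta)$, because
$$0\le W^{(r)}(\theta)-|\mu_{\theta,r}|\le e^{-\beta r}W^{(r)}(\zeta)\to0.\qquad∎$$

**Lemma 5.2.** *If $\kappa_0$ is small enough, there is a constant $C_0$ such that almost surely, for all large $m$ and all $\theta\in\mathcal C$ with $\kappa\ge m^{-1/2}$,*
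$$\mu_{\theta,m}\{|\xi|\le C_0\sqrt m\}\ge\kappa e^{-\eta L}\qquad\text{and}\qquad W(\theta)\ge\kappa e^{-\eta L}.$$

**Proof.** First fix $\theta$ and $r\ge\kappa^{-2}/2$. Kill at level $y=1$, and put
$$\Xi:={\sum}^*e^{-V_u^\theta(r)}\chi(z_u)\,\mathbf 1\{|D_u-r\nabla\psi(\theta)|\le C_3\sqrt r\}.$$
By (4.2)–(4.4), $E\Xi^2\le C\kappa^2$. Optional stopping and Lemma 3.2(2) give
$$E^\theta\big[|X_r-r\nabla\psi(\theta)|^2;\,H>r\big]\le CE^\theta(H\wedge r)\le C\kappa r.$$
Thus $E\Xi\ge\chi(1)-C\kappa/C_3^2\ge\kappa/4$ if $C_3$ is large. By the Paley–Zygmund inequality,
$$P(\Xi\ge\kappa/8)\ge c.\tag{5.5}$$

Now let $\theta$ be in the net, and put
$$\theta_1:=(1-\kappa_0)\zeta,\qquad r_0:=\frac{3\log\log m}{g(\theta_1)},\qquad x:=\lfloor r_0\nabla\psi(\theta_1)\rfloor.$$
We use (3.3), $g(\theta_1)\asymp\kappa_0$ and $|\theta-\theta_1|\le C\kappa_0$. For large $m$, uniformly in $\theta$, they give $\rho_{r_0}(x)\ge(\log m)^2$, $V^\zeta(r_0,x)\ge2$ and
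$$\rho_{r_0}(x)e^{-V^\theta(r_0,x)}\ge\exp\big(-C\kappa_0^2r_0-O(\log r_0)\big)\ge(\log m)^{-\eta/3}.$$
Here $C$ does not depend on $\kappa_0$, so the last inequality holds for small $\kappa_0$.

Given $\mathcal F_{r_0}$, apply (5.5) with $r=m-r_0$ to the independent subtrees rooted at $x$. By Chernoff's bound, a fixed positive fraction of them has $\Xi\ge\kappa/8$, except with probability $e^{-c(\log m)^2}$. This bound is summable over the net and over $m$.

A leaf counted by one of these $\Xi$ at height $z$ satisfies $V_u^\zeta(m)\ge1+z$. Hence $\chi(z)\le C\phi(V_u^\zeta(m))$. It also satisfies $|\xi_u|\le(C_3+1)\sqrt m$. Leaving the net costs $O(1/m)$, and so, for all $\theta$ in question,
$$\mu_{\theta,m}\{|\xi|\le(C_3+2)\sqrt m\}\ge\kappa(\log m)^{-\eta/2}.$$
This proves the first claim. For the second, use this bound and Lemma 5.1(2), both at scale $m^2$ and with $s=m^2$, and note that $\beta m^2\ge cm$. ∎

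We call $\theta\in\mathcal C$ *admissible* if $\kappa\ge L^{3/4}m^{-1/2}$, and we then put
$$s(\theta):=\lceil(1+6\eta)L/\beta\rceil .$$
For large $m$ we have $s(\theta)\le m/L^{1/4}$. By Lemma 5.2,
$$\kappa e^{(1+4\eta)L-\beta s(\theta)}+1/m=o(W(\theta))\tag{5.6}$$
uniformly over admissible $\theta$.

**Lemma 5.3.** *Let $\kappa_0$ be small enough. Almost surely, uniformly over admissible $\theta$ and with $s=s(\theta)$,*
$$|\mu_{\theta,s}|\sim W(\theta),\qquad \mu_{\theta,s}\{\|\xi\|_*>(2+20\eta)L/\delta\}=o(W(\theta)).$$

**Proof.** The first statement follows from Lemma 5.1(2) and (5.6).

Let $\|v\|_\theta=(1-\eta)\delta$ and $\theta':=\theta+v$. Since $|\nabla g(\theta)\cdot v|\le(1-\eta)g(\theta)$, we can write $\theta'=(1-\kappa')\zeta'$ with $\zeta'\in\mathcal S$, $0<\kappa'\le3\kappa$ and $|\zeta'-\zeta|\le C\delta$. Lemma 5.1(1), applied with slightly larger $\mathcal S_0$ and with $3\kappa_0$, covers all such $\theta'$.

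By Taylor's formula and (2.1), at time $s$,
$$e^{-V_u^\theta}e^{v\cdot\xi_u}\le e^{\beta s}e^{-V_u^{\theta'}},\qquad |V_u^\zeta-V_u^{\zeta'}|\le C(\delta|\xi_u|+s\delta^2).$$
The second inequality gives
$$\phi(V_u^\zeta)\le C\kappa L(1+\delta|\xi_u|)\min\{1/\kappa',1+|V_u^{\zeta'}|\}.$$
Consequently,
$$\int\frac{e^{v\cdot\xi}}{1+\delta|\xi|}\,\mu_{\theta,s}(d\xi)\le C\kappa Le^{\beta s}\Pi_s(\theta')\le\kappa e^{(2+10\eta)L}.$$
A bounded number of vectors $v$ suffices to ensure $\max_vv\cdot\xi\ge(1-2\eta)\delta\|\xi\|_*$ for all $\xi$. Hence
$$\int e^{(1-3\eta)\delta\|\xi\|_*}\mu_{\theta,s}(d\xi)\le C\kappa e^{(2+10\eta)L}.$$
Since $(1-3\eta)(2+20\eta)\ge2+12\eta$, the mass in question is at most $C\kappa e^{-2\eta L}$. This is $o(W(\theta))$ by Lemma 5.2. ∎

The next proposition shows that $W$ has steep peaks near $\mathcal S$. Fix $a>0$, $\varepsilon\in(0,1/10)$ and a compact set $\mathcal S_1\subset\mathcal S_0$ with nonempty interior relative to $\mathcal S$. Put $m_k:=\lceil(1+\eta)^k\rceil$ if $d\ge3$, and $m_k:=4^k$ if $d=2$. With $L=L(m_k)$ and $\delta_k:=aL/\sqrt{m_k}$, associate with each $\zeta\in\mathcal S_1$
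$$\kappa:=\delta_k/\|\zeta\|_\zeta,\qquad\theta:=(1-\kappa)\zeta,\qquad\theta':=(1-(1+\varepsilon)\kappa)\zeta .$$
Let $F_k$ be the event that, for some $\zeta\in\mathcal S_1$,
$$W(\theta')\le W(\theta)\exp\big(-(2\varepsilon-3\varepsilon^2-14\eta)L\big).\tag{5.7}$$

**Proposition 5.4.** *If $d\ge3$, then almost surely $F_k$ holds for all large $k$. If $d=2$ and $I\subset\mathbb N$ is a deterministic set of positive upper density, then almost surely $F_k$ holds for infinitely many $k\in I$.*

**Proof.** Put
$$r=r_k:=\Big\lceil\frac{2(1+5\eta)L}{(1+\varepsilon)^2\delta_k^2}\Big\rceil\asymp\frac{m_k}{L},\qquad x:=(1-3\eta)L .$$

*Step 1: leaves near the front.* Apply Lemma 5.2 at scale $r$, to the point $(1-r^{-1/2})\zeta$. For large $k$ and every $\zeta\in\mathcal S_1$, it shows that the set
$$\mathcal A_\zeta:=\{u\in\partial T_r:\ V_u^\zeta(r)>0,\ |D_u-r\nabla\psi(\zeta)|\le C_4\sqrt r\}$$
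satisfies
$$\sum_{u\in\mathcal A_\zeta}e^{-V_u^\zeta(r)}\ge cr^{-1/2}e^{-\eta L}.\tag{5.8}$$
Here we used (2.2) and the fact that $V_u^\zeta(r)\le C\sqrt r$ on $\mathcal A_\zeta$. Choose at least $cr^{(d-1)/2}$ deterministic points $\zeta\in\mathcal S_1$, so far apart that their sets $\mathcal A_\zeta$ are disjoint.

*Step 2: good directions.* Call a chosen point $\zeta$ *good* if $|\mu_{\theta',r}|\le\kappa e^{\eta L}$. By Lemma 5.1(2) and the choice of $r$, for large $k$ every good point satisfies
$$W(\theta')\le2\kappa e^{\eta L}.\tag{5.9}$$

To bound the probability that $\zeta$ is not good, kill at level $y=L$. Some line is killed with probability at most $e^{-L}$. Otherwise $|\mu_{\theta',r}|$ is bounded by the martingale $M_r$ for $\theta'$ and $G=\chi$, whose mean is at most $C\kappa L$. Hence $\zeta$ is not good with probability at most $CLe^{-\eta L}$.

Let $\mathcal H_k\in\mathcal F_r$ be the event that (5.8) holds at all chosen points and at least half of them are good. If $d\ge3$, then $L\asymp k$, so $\mathcal H_k$ holds for all large $k$.

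If $d=2$, then $P(\mathcal H_k)\to1$. Take $n_i\to\infty$ with $|I\cap[1,n_i]|\ge cn_i$. The proportion of $k\le n_i$ for which $\mathcal H_k$ fails tends to zero in mean, hence almost surely along a subsequence. Therefore
$$\sum_{k\in I}k^{-1+2\eta}\,\mathbf 1_{\mathcal H_k}=\infty\quad\text{a.s.}\tag{5.10}$$

*Step 3: excursions.* Let $u\in\mathcal A_\zeta$, and kill at level $y=x$. The height of $u$ is $z_0=V_u^\zeta(r)+x\le C\sqrt r$. Let $\mathcal N$ be the number of lines descending from $u$ which are killed by time $(1+\eta)r$. By (3.4), the Berry–Esseen theorem and the overshoot bound in Lemma 3.2(1),
$$E\mathcal N=e^{-z_0}E^\zeta[e^{S_H};\,H\le\eta r]\ge ce^{-z_0}.$$

The conditional expectations of $\mathcal N$ form a martingale with jumps as in Section 4. Now $h\le e^{-z}$ at heights $z\ge0$, and $h=1$ at negative heights. So the calculation (4.4) gives $E\mathcal N^2\le Ce^{-z_0}$, and hence
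$$P(\mathcal N\ge1\mid\mathcal F_r)\ge ce^{-V_u^\zeta(r)-x}.$$

On $\mathcal H_k$, the sum of these probabilities over all good $\zeta$ and all $u\in\mathcal A_\zeta$ is at least $cr^{(d-2)/2}e^{-(1-2\eta)L}$. For large $k$ this is at least $e^{\eta L}$ if $d\ge3$, and at least $ck^{-1+2\eta}$ if $d=2$. The events belonging to different $u$ are conditionally independent.

*Step 4: peaks.* At the moment when the first line from $u$ is killed, its leaf starts an independent copy of the tree. Call $u$ *successful* if this happens by time $(1+\eta)r$ and the martingale limit of the copy at $\theta$ is at least $\kappa e^{-\eta L}$. By Lemma 5.2, the last requirement has probability at least $1/2$ for large $k$. A success gives
$$W(\theta)\ge e^{(1-\kappa)x-\beta(1+\eta)r}\kappa e^{-\eta L}\ge\kappa\exp\big((1-(1+\varepsilon)^{-2}-12\eta)L\big).$$
Together with (5.9), this implies (5.7).

If $d\ge3$, the probability that $\mathcal H_k$ holds without a success is at most $\exp(-ce^{\eta L})$, which is summable.

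If $d=2$, the event that $\mathcal H_k$ holds and some killing as in Step 3 occurs belongs to $\mathcal F_{r_{k+1}}$ for large $k$. By (5.10) and the conditional Borel–Cantelli lemma, it occurs for infinitely many $k\in I$. Fix $k_0$. At the first killing time for each such $k\ge k_0$, the conditional probability of a success at some scale in $I$ beyond $k_0$ is at least $1/2$. By Lévy's zero–one law, such a success occurs almost surely. Since $k_0$ is arbitrary, the proof is complete. ∎

## 6. Profiles and large deviation results

Two further lemmas precede the main theorem. The first estimates the killed transition probabilities.

**Lemma 6.1.** *Let $m$ be large, $t\in[m-1,m]$, $\theta\in\mathcal C$ with $\kappa\ge m^{-1/2}$, and $|l-t\nabla\psi(\theta)|\le2m^{1/3}$. For $(r,x)$ of height $z\ge0$ with $r\le t$, put*
$$G(r,x):=\nu_t(\theta)P^\theta_{r,x}(X_t=l,\ \text{no killing in }[r,t]).$$
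*Then $G(r,x)\le C\kappa(1+z)^{d+1}$. If $r\le t/4$, then $G(r,x)\le C\kappa(1+z)$ and*
$$G(r,x)=\nu_t(\theta)P^\theta(X_{t-r}=l-x)+O\big(e^{-\kappa z}+1/(\kappa^2t)\big).$$

**Proof.** The height $z_l$ of $(t,l)$ is at least $7\alpha t/8$, and $\alpha t\ge c\sqrt t$. Put $w:=t-r$. Apply Lemma 3.2(2) on the first half of $[r,t]$ and Lemma 3.2(3) on the second half. This gives
$$P^\theta_{r,x}(X_t=l,\ \text{no killing})\le C(1+z)\big(\kappa+(1+w)^{-1/2}\big)(1+w)^{-d/2}.\tag{6.1}$$
For $w\ge t/8$ we obtain $G\le C\kappa(1+z)$. For $z\ge\alpha t/8$, the trivial bound $G\le Ct^{d/2}\le C\kappa(1+z)^{d+1}$ suffices.

In the remaining case, the centered increment of the height must be at least $\alpha t/2$. Change the parameter from $\theta$ to $\theta-\lambda\zeta$, where $\lambda:=c_1(1+w)^{-1/2}$ with $c_1$ small. On our event, the density of $P^\theta$ with respect to the new law is at most $C\exp(-c\sqrt{t/(1+w)})$. The bound (6.1) also holds under the new law. The product of the two bounds is at most $C\kappa(1+z)t^{-d/2}$.

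Now let $r\le t/4$. By (4.2), killing before $t/2$ has probability at most $e^{-\kappa z}$. On $\{X_t=l\}$, killing after $t/2$ requires
$$\sup_{t/2\le s\le t}\big(V^\zeta(t,X_t)-V^\zeta(s,X_s)\big)\ge z_l .$$
This event depends only on the increments after $t/2$. By Kolmogorov's inequality its probability is at most $C/(\kappa^2t)$. In both cases Lemma 3.2(3), applied to the unused increments, supplies a factor $Ct^{-d/2}$. ∎

**Lemma 6.2.** *Let $m=\lceil t\rceil$. Almost surely, as $t\to\infty$,*
$$\mathcal R(t,l,\theta)=\frac1{|\mu_{\theta,s}|}\int e^{-\|\xi\|_*^2/2t}\,\mu_{\theta,s}(d\xi)+o(1),\qquad s=s(\theta),$$
*uniformly over admissible $\theta$ and $|l-t\nabla\psi(\theta)|\le t^{1/3}$.*

**Proof.** Consider all admissible $\theta$ in the net, all integers $s\le m/L^{1/4}$, all $t'\in m^{-N}\mathbb Z\cap[m-1,m]$, and all $l$ with $|l-t'\nabla\psi(\theta)|\le2m^{1/3}$. These are polynomially many choices. Let $M$ be the martingale defined by the function $G$ of Lemma 6.1 with terminal time $t'$. By (4.3) and Lemmas 4.1 and 4.2, for large $m$,
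$$\sup_{s\le r\le t'}|M_r-M_s|\le C\kappa e^{(1+2\eta)L-\beta s}.$$

Let $t\in[t'-m^{-N},t']$. The walk jumps during $[t,t']$ with probability $O(m^{-N})$, and the height of $(t,l)$ is large. Hence Lemma 5.1(1) gives
$$M_t=\nu_t(\theta)e^{-V^\theta(t,l)}\rho_t(l)+O(1/m).$$

Next, let $u\in\partial T_s$ and $v:=V_u^\zeta(s)$. We claim that
$$\big|G(s,D_u)-\phi(v)e^{-\|\xi_u\|_*^2/2t}\big|\le C\omega(v)+o(1)\phi(v).$$
If $\kappa v<1$, both terms on the left are $O(\kappa(1+z))$, and (5.1) applies. If $\kappa v\ge1$, then $\phi(v)\ge1/2$, and the claim follows from Lemma 6.1, Lemma 3.2(3) and (5.1). Here we use $s/t\to0$, $\kappa^2t\to\infty$ and $|l-t'\nabla\psi(\theta)|=o(\sqrt t)$.

Summing over $u$ and using (5.2), we obtain
$$\nu_t(\theta)e^{-V^\theta(t,l)}\rho_t(l)=\int e^{-\|\xi\|_*^2/2t}\mu_{\theta,s}(d\xi)+O\big(\kappa e^{(1+4\eta)L-\beta s}+1/m\big)+o(|\mu_{\theta,s}|).$$
By (4.6) and Lemma 5.1(1), leaving the net with $s,t,l$ fixed changes both sides by $O(1/m)$. Now take $s=s(\theta)$, and use (5.6) and Lemma 5.3. ∎

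Recall $L$ from (1.2) and $\Delta_n$ from (3.1).

**Theorem 6.3.** *Let $d\ge2$, let $K\subset\Omega$ be a compact set whose interior meets $\mathcal S$, and let $a>0$. Put*
$$\mathcal L_n(a):=\{l\in\mathbb Z^d:\ \theta_{l,n}\in K,\ \Delta_n(l)\ge aL(t_n)\}.$$
*Then, almost surely,*
$$\lim_{n\to\infty}\ \max_{l\in\mathcal L_n(a)}\frac{U_l(n)}{A_l(n)W_\infty(\theta_{l,n})}=1$$
*and*
$$\liminf_{n\to\infty}\ \min_{l\in\mathcal L_n(a)}\frac{U_l(n)}{A_l(n)W_\infty(\theta_{l,n})}=e^{-2/a^2}.$$
*If $d\ge3$, the lower limit is a limit.*

**Corollary 6.4.** *Let $K$ be as above, and let $f$ be positive and nondecreasing. If $f(t)/L(t)\to\infty$, then almost surely*
$$\sup_{l:\ \theta_{l,n}\in K,\ \Delta_n(l)\ge f(t_n)}\bigg|\frac{U_l(n)}{A_l(n)W_\infty(\theta_{l,n})}-1\bigg|\longrightarrow0 .$$
*Otherwise, this convergence fails almost surely.*

**Remark 6.5.** The assumption on $K$ is no restriction. A compact set which misses $\mathcal S$ is covered by Proposition 3.1(3), and any other can be enlarged. On compact subsets of $\Lambda$, the relative error used here is equivalent to the absolute error in Proposition 3.1(3). Near $\mathcal S$ the relative error is the appropriate one, since $W_\infty$ is no longer bounded away from zero and infinity.

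**Proof of Theorem 6.3.** Let $\mathcal S_0$ be a compact neighborhood of $K\cap\mathcal S$ in $\mathcal S$.

*Step 1: the maximum, and the lower bound for the minimum.* By Lemmas 5.3 and 6.2, uniformly in the range of Lemma 6.2,
$$\exp\Big(-\frac{(2+20\eta)^2L^2}{2\delta(\theta)^2t}\Big)-o(1)\le\mathcal R(t,l,\theta)\le1+o(1).\tag{6.2}$$
Let $l\in\mathcal L_n(a)$ with $\theta_{l,n}\in\mathcal C$. Since $\tau_n=t_n+O(1)$, the triple $(\tau_n,l,\theta_{l,n})$ lies in this range for large $n$. By (3.2),
$$\exp\big(-(2+20\eta)^2/2a^2\big)-o(1)\le R_n(l)\le1+o(1).$$
The set $(K\cap\Lambda)\setminus\mathcal C$ is contained in a compact subset of $\Lambda$, and there $R_n(l)\to1$ uniformly by Proposition 3.1(3). Moreover, $K$ contains a ball inside $\Lambda$. Letting $\eta\downarrow0$ along a sequence, we find that the maximum tends to $1$ and that the lower limit of the minimum is at least $e^{-2/a^2}$.

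*Step 2: the profile at a peak.* Fix $\varepsilon\in(0,1/10)$ and $\eta\le\varepsilon^2/10$. Apply Proposition 5.4 with $\mathcal S_1\subset\operatorname{int}K$ and with $(1+\eta)a$ in place of $a$. Let $k$ be large such that $F_k$ holds, and let $\theta,\theta'$ satisfy (5.7). Take any $n$ with
$$m_k\le t_n\le(1+2\eta)m_k .$$
If $d\ge3$, every large $n$ arises in this way. If $d=2$, infinitely many $n$ do.

Put $t:=\tau_n$, $m:=\lceil t\rceil$, $s:=s(\theta)$ and $\delta:=\delta(\theta)$, and note that $L(m)\sim L(m_k)$. The points $\theta$ and $\theta'$ have the same $\zeta$, and $\theta'$ has the larger $\kappa$ and the larger $\beta$. Hence $\theta'$ has the larger function $\phi$, and $|\mu_{\theta',s}|\sim W(\theta')$ by Lemmas 5.1 and 5.2. Furthermore, $\|\theta'-\theta\|_\theta\sim\varepsilon\delta$, and Taylor's formula gives
$$e^{-V_u^{\theta'}(s)}\ge e^{-V_u^\theta(s)}\exp\big(-(\varepsilon+o(1))\delta\|\xi_u\|_*-2\varepsilon^2L\big).$$
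With $\varrho:=(2-7\varepsilon)L/\delta$, it follows from (5.7) that
$$\mu_{\theta,s}\{\|\xi\|_*\le\varrho\}\le e^{(2\varepsilon-5\varepsilon^2+o(1))L}\,W(\theta')\le e^{(14\eta-2\varepsilon^2+o(1))L}\,W(\theta)=o(W(\theta)).$$
Let $l:=\lfloor t_n\nabla\psi(\theta)\rfloor$. By Lemmas 5.3 and 6.2,
$$\mathcal R(t,l,\theta)\le e^{-\varrho^2/2t}+o(1)\le\exp\Big(-\frac{(2-7\varepsilon)^2}{2a^2(1+\eta)^2(1+2\eta)}\Big)+o(1).\tag{6.3}$$

*Step 3: passing from $\theta$ to $\theta_{l,n}$.* We have $|\theta_{l,n}-\theta|=O(1/t)$. Hence $\theta_{l,n}\in K\cap\mathcal C$ and $l\in\mathcal L_n(a)$ for large $n$. The numerators of $\mathcal R(t,l,\theta)$ and $\mathcal R(t,l,\theta_{l,n})$ differ by a factor $1+o(1)$.

To compare the denominators, put $t^*:=t^{5/4}$ and $l^*:=\lfloor t^*\nabla\psi(\theta)\rfloor$. Then $|l^*-t^*\nabla\psi(\theta_{l,n})|=O(t^{1/4})$. So (6.2) applies at $(t^*,l^*)$ to both parameters, and shows that both ratios tend to $1$. Their numerators differ by a factor $\exp(O(t^*/t^2))\to1$. Therefore $W(\theta_{l,n})\sim W(\theta)$.

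By (3.2), the bound (6.3) thus holds for $R_n(l)$. Letting $\eta$ and $\varepsilon$ tend to zero along a sequence completes the proof. ∎

**Proof of Corollary 6.4.** If $f/L\to\infty$, apply Theorem 6.3 with $a=1,2,\dots$.

Otherwise, there are $a>0$ and $t^{(i)}\to\infty$ with $f(t^{(i)})\le aL(t^{(i)})$. If $d\ge3$, then $f(t_n)\le2aL(t_n)$ for infinitely many $n$. Along these $n$, the minimum over $\mathcal L_n(2a)$ tends to $e^{-1/(2a^2)}<1$.

If $d=2$, let $I:=\{k:f(2m_k)\le2aL(m_k)\}$. For large $i$, this set contains all integers between $\frac12\log_4t^{(i)}$ and $\log_4t^{(i)}-1$. So it has positive upper density. Apply Steps 2 and 3 above with this $I$ and with $2a$ in place of $a$. They give infinitely many pairs $(n,l)$ with $\theta_{l,n}\in K$ and $\Delta_n(l)\ge2aL(t_n)\ge f(t_n)$ for which $R_n(l)$ is bounded away from $1$. ∎

## 7. Examples

**Example 7.1 (Left and right depths in a binary search tree).** Let $U_{i,j}(n)$ count the external nodes of a random binary search tree which are reached by $i$ left and $j$ right steps. Here $b=d=2$, the weights are the two unit vectors, and $\psi(\theta)=e^{\theta_1}+e^{\theta_2}-1$. With $t=\log n$ we have $\theta_{(i,j),n}=(\log(i/t),\log(j/t))$ and
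$$\Delta_n(i,j)=\frac{i+j-t-i\log(i/t)-j\log(j/t)}{\sqrt{i\log^2(i/t)+j\log^2(j/t)}}.$$
Restrict $i/t$ and $j/t$ to $[1/B,B]$, where $B\ge e$. By Stirling's formula, (1.1) reads
$$U_{i,j}(n)\sim\frac{(\log n)^{i+j}}{n\,i!\,j!\,\Gamma((i+j)/\log n)}\,W_\infty(\theta_{(i,j),n}).$$
For nondecreasing $f$, this holds almost surely and uniformly on $\{\Delta_n\ge f(\log n)\}$ if and only if $f(\log n)/\log\log\log n\to\infty$.

**Example 7.2 (Colored recursive trees).** Color the edges of a random recursive tree independently, using color $i\in\{1,\dots,d\}$ with probability $p_i>0$. Let the level of a node list the numbers of edges of each color on its path to the root. As in Schopp (2010), the nodes correspond to the leaves of a weighted binary tree. One weight is $0$, and the other is the $i$th unit vector with probability $p_i$. Thus $\psi(\theta)=\sum_ip_ie^{\theta_i}$. With $\theta_i=\log(l_i/(p_i\log n))$,
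$$\Delta_n(l)=\frac{\sum_il_i(1-\theta_i)}{\sqrt{\sum_il_i\theta_i^2}}.$$
Let $d\ge3$, and let $K$ be a cube containing $(1,\dots,1)$ in its interior. Among the levels with $\theta_{l,n}\in K$ and $\Delta_n(l)\ge a\log\log n$, the smallest ratio $R_n(l)$ converges almost surely to $\exp(-(d-2)^2/2a^2)$.
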